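\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Clifford chaos and its moment theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the number of moments needed to detect a normal limit in each even order $q$ of Clifford chaos, that is, for the density of states of a homogeneous Majorana Hamiltonian with arbitrary couplings. When the influences tend to zero, this number is two for $q=2$, four for $q=4$ and six for $q=6$, while for $q\ge8$ no finite number of moments is enough. The proof rests on a description of all limit laws in every order: they are the laws of weighted Wick polynomials in Gaussian variables and new Clifford generators. We also bound the Wasserstein distance to the normal law by the fourth cumulant and the odd contractions of the kernel, with a constant independent of the order.
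\end{abstract}

\maketitle

\section{Introduction and background}

Let $\gamma_1,\gamma_2,\dots$ be self-adjoint unitaries that anticommute in pairs. For $I=\{i_1<\dots<i_q\}$ write $\gamma_I=\gamma_{i_1}\cdots\gamma_{i_q}$, and let $\tau$ be the trace with $\tau(1)=1$ and $\tau(\gamma_I)=0$ for $I\ne\emptyset$. The \emph{Clifford chaos of order $q$} consists of the self-adjoint operators
\begin{equation}\label{eq:chaos}
F=\theta_qf,\qquad f=\sum_{|I|=q}f_I\gamma_I,\qquad \theta_q=\ii^{\,q(q-1)/2},
\end{equation}
where the sum is finite and the $f_I$ are real. We call $f$ the \emph{kernel} of $F$, and we call $F$ \emph{normalized} if $\tau(F^2)=\sum f_I^2=1$. These operators are the multiple integrals of fermionic stochastic calculus \cite{BSW,Wat}. For even $q$, \eqref{eq:chaos} is also the general Hamiltonian in which Majorana fermions interact $q$ at a time, and its law under $\tau$ is its density of states.

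We ask when such laws are close to the standard normal law $N(0,1)$. For commuting variables there is a well-known answer.

\begin{theorem}[Nualart and Peccati \cite{NP}; de Jong \cite{dJ}]\label{thm:classical}
Fix $d\ge2$, and let $(F_n)$ be random variables of variance one. Suppose that either
\begin{enumerate}
\item each $F_n$ lies in the $d$th Wiener chaos, or
\item $F_n=\sum_{|J|=d}a_{n,J}\prod_{j\in J}\eta_j$, where the $\eta_j$ are independent uniform signs, and the maximal influence $\max_j\sum_{J\ni j}a_{n,J}^2$ tends to $0$.
\end{enumerate}
Then $F_n$ converges in law to $N(0,1)$ if and only if $\E F_n^4\to3$.
\end{theorem}

Kemp, Nourdin, Peccati and Speicher \cite{KNPS} proved the analogous theorem on the free Fock space. The antisymmetric Fock space is less well understood. Watanabe \cite{Wat} developed a Malliavin calculus there, examined the fourth moment theorem, and concluded that it does not carry over as it stands. Normal limits are known for quadratic Hamiltonians, which can be diagonalized \cite{CMM}, and for the Sachdev--Ye--Kitaev model, where the couplings are independent random variables \cite{FTW}. To our knowledge, no moment criterion for general couplings was known in any order $q\ge4$.

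Some hypothesis on influences must be expected. The operators $\eta_j=\ii\gamma_{2j-1}\gamma_{2j}$ are independent signs, so the Clifford chaos of order $2d$ contains the sums in Theorem~\ref{thm:classical}(2). For those sums, D\"obler and Krokowski \cite{DK} showed that the influence condition cannot be dropped. We define the \emph{influence} $\Inf(F)$ to be the largest value of $\sum_{I\ni1}f_I^2$ over all orthogonal changes of the generators; see \eqref{eq:inf}.

\begin{remark}
For multilinear polynomials in the $\eta_j$, this is the usual maximal influence. It is necessary to allow changes of generators. Replacing each $\gamma_i$ by a normalized sum of many new generators makes every $\sum_{I\ni i}f_I^2$ small, and leaves the law of $F$ unchanged.
\end{remark}

The problem is then whether, for small influences, the fourth moment or some larger finite set of moments detects a normal limit. Our first two theorems settle it in every even order. We write $\kappa_k(F)$ for the classical cumulants of the law of $F$, and $c_r(f)$ for the squared norm of the $r$th contraction of the kernel (Definition~\ref{def:contraction}).

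\begin{theorem}\label{thm:positive}
Let $F_n=\theta_qf_n$ be a normalized sequence in the Clifford chaos of order $q$, with $\Inf(F_n)\to0$. If $q=2$, then $F_n$ converges in law to $N(0,1)$. If $q=4$ or $q=6$, these three conditions are equivalent:
\begin{enumerate}
\item $F_n$ converges in law to $N(0,1)$;
\item $\kappa_q(F_n)\to0$;
\item $c_r(f_n)\to0$ for $0<r<q$.
\end{enumerate}
\end{theorem}

So the first $q$ moments suffice when $q=2,4,6$. Say that a normalized sequence \emph{defeats $M$ moments} if its first $M$ moments converge to those of $N(0,1)$, while it converges in law to a distribution that is not normal.

\begin{theorem}\label{thm:negative}
Let $q$ be even. The Clifford chaos of order $q$ contains:
\begin{enumerate}
\item for $q=4$ and $q=6$, a sequence with $\Inf(F_n)\to0$ that defeats $q-1$ moments;
\item for $q\ge8$ and every $M$, a sequence with $\Inf(F_n)\to0$ that defeats $M$ moments;
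\item for $q\ge4$ and every $M$, a sequence, with no condition on influences, that defeats $M$ moments.
\end{enumerate}
\end{theorem}

For the fourth moment we can include the odd orders.

\begin{corollary}\label{cor:five}
Let $q\ge2$. The conditions $\Inf(F_n)\to0$ and $\tau(F_n^4)\to3$ force every normalized sequence in the Clifford chaos of order $q$ to converge in law to $N(0,1)$ if and only if $q\le5$.
\end{corollary}

The reason for these thresholds is that, in the limit, a group of $r$ fermions can act as a single particle of \emph{weight} $r$. This particle is a Gaussian variable if $r$ is even, and a new Clifford generator if $r$ is odd. (For pairs the effect is familiar in physics; see \cite{Law}.) In Section~\ref{sec:wick} we define the space $\W_q$ of Wick polynomials of total weight $q$ in such particles, and the subspace $\W_q^0$ of those that use no particle of weight one.

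\begin{theorem}\label{thm:limits}
Let $q\ge1$. The limits in law of normalized sequences in the Clifford chaos of order $q$ are exactly the laws of the unit vectors of $\W_q$. The limits of those sequences with $\Inf(F_n)\to0$ are exactly the laws of the unit vectors of $\W_q^0$. In both cases all moments converge.
\end{theorem}

\begin{remark}
For $q=4$ and vanishing influences, the limits are the laws of $\sigma Z_0+\sum_{j\ge1}\lambda_j(Z_j^2-1)$, with independent standard normal $Z_j$. For $q=6$, two particles of weight three can form a random sign, which has negative fourth cumulant. For $q\ge8$ such a sign can also be multiplied by a Gaussian variable, and we show that every even cumulant of order at least four then takes both signs.
\end{remark}

\begin{remark}
Theorem~\ref{thm:limits} has Gaussian predecessors. De and Servedio \cite{DS} decomposed Gaussian polynomials into nearly normal pieces, and Herry, Malicet and Poly \cite{HMP} proved that Gaussian polynomials of bounded degree are closed in law. Assaad \cite{Ass} described the limits of a fixed Wiener chaos by weighted Hermite expansions. The splitting of kernel sequences into primitive and decomposable parts in Section~\ref{sec:limits} is the antisymmetric version of the one in \cite{Ass}. Here the limit is noncommutative, so the continuous mapping theorem is not available; Lemma~\ref{lem:laws} takes its place.
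\end{remark}

Our last theorem shows that in every even order the odd contractions are the only obstruction to a fourth moment theorem. Let $d_W(F,Z)$ be the $1$-Wasserstein distance from the law of $F$ to $N(0,1)$.

\begin{theorem}\label{thm:quant}
Let $q$ be even, let $F=\theta_qf$ be normalized, and put $c_{\rm odd}(f)=\sum_{r\text{ odd}}c_r(f)$. Then $\kappa_4(F)+c_{\rm odd}(f)\ge0$, and
\[
d_W(F,Z)\le2\sqrt{2\kappa_4(F)+3c_{\rm odd}(f)}.
\]
In particular, for $q=4$ we have $d_W(F,Z)\le10\sqrt{|\tau(F^4)-3|+\Inf(F)}$.
\end{theorem}

Sections~\ref{sec:traces}--\ref{sec:wick} fix notation and collect the algebra we need. Section~\ref{sec:limits} proves Theorem~\ref{thm:limits}. Section~\ref{sec:clt} proves Theorems~\ref{thm:positive} and~\ref{thm:negative} and Corollary~\ref{cor:five}, and Section~\ref{sec:quant} proves Theorem~\ref{thm:quant}. The Appendix proves an inequality on the third Wiener chaos that is used when $q=6$.

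\subsection{Traces and laws}\label{sec:traces}

Our operators belong to, or are affiliated with, a von Neumann algebra with a faithful normal tracial state $\tau$. The norms $\|A\|_p=\tau(|A|^p)^{1/p}$ satisfy H\"older's inequality, and we put $\ip AB=\tau(A^*B)$. The law of a self-adjoint $A\in L^2$ is the measure $S\mapsto\tau(\mathbf 1_S(A))$. Duhamel's formula gives, for self-adjoint $A,B\in L^2$,
\begin{equation}\label{eq:duhamel}
|\tau(e^{\ii tA})-\tau(e^{\ii tB})|\le|t|\,\|A-B\|_2 .
\end{equation}

\subsection{Products and contractions}

The $\gamma_I$ are orthonormal, and $\gamma_I^*=\theta_r^2\gamma_I$ when $|I|=r$. Let $\Lambda^r$ be the real span of the $\gamma_I$ with $|I|=r$. The exterior product is given by $\gamma_I\wedge\gamma_J=\gamma_I\gamma_J$ if $I\cap J=\emptyset$, and $\gamma_I\wedge\gamma_J=0$ otherwise. For $u\in\Lambda^r$, let $\iota_u$ be the adjoint of $v\mapsto u\wedge v$. We abbreviate $\iota_{\gamma_K}$ to $\iota_K$. Thus $\gamma_I=\gamma_K\,\iota_K\gamma_I$ if $K\subset I$, and $\iota_K\gamma_I=0$ otherwise.

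\begin{definition}\label{def:contraction}
For $f\in\Lambda^q$ and $0\le r\le q$, let $M_r(f)$ be the matrix
\[
M_r(f)_{K,L}=\ip f{\gamma_K\wedge\gamma_L},\qquad|K|=r,\quad|L|=q-r .
\]
The $r$th \emph{contraction} of $f$ is $M_r(f)^{\mathsf T}M_r(f)$, and $c_r(f)$ is its squared Hilbert--Schmidt norm.
\end{definition}

We have $M_{q-r}(f)=(-1)^{r(q-r)}M_r(f)^{\mathsf T}$, so $c_r=c_{q-r}$. Also $\|M_r(f)\|_{\rm HS}^2=\binom qr\|f\|_2^2$. Writing $\|\cdot\|$ for the operator norm of a matrix, it follows that
\begin{equation}\label{eq:cop}
\|M_r(f)\|^4\le c_r(f)\le\binom qr\|f\|_2^2\,\|M_r(f)\|^2 .
\end{equation}
Taking the adjoint of $f\mapsto M_r(f)$ gives
\begin{equation}\label{eq:wedge}
\Bigl\|\sum_{|K|=r,\,|L|=q-r}B_{K,L}\,\gamma_K\wedge\gamma_L\Bigr\|_2\le\binom qr^{1/2}\|B\|_{\rm HS}.
\end{equation}
In this notation the influence of $F=\theta_qf$ is
\begin{equation}\label{eq:inf}
\Inf(F)=\sup\{\|\iota_hf\|_2^2:h\in\Lambda^1,\ \|h\|_2=1\}=\|M_1(f)\|^2 .
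\end{equation}

The first part of the next lemma is the product formula of the Clifford algebra; compare \cite{Wat}. The constants $C$ depend only on the degrees involved.

\begin{lemma}\label{lem:algebra}
Let $u\in\Lambda^r$, $v\in\Lambda^s$ and $z\in\Lambda^t$.
\begin{enumerate}
\item We have $uv=\sum_{k=0}^{\min(r,s)}u\circ_kv$, where
\[
u\circ_kv=\theta_k^2(-1)^{k(r-k)}\sum_{|K|=k}\iota_Ku\wedge\iota_Kv\in\Lambda^{r+s-2k}.
\]
Moreover $\|u\circ_kv\|_2\le C\|M_k(u)\|\,\|v\|_2$.
\item We have
\[
\iota_u(v\wedge z)=\sum_{k=0}^r(-1)^{(r-k)(s-k)}\sum_{|K|=k,\,|L|=r-k}M_k(u)_{K,L}\;\iota_Kv\wedge\iota_Lz .
\]
The $k$th term has norm at most $C\|M_k(u)\|\,\|v\|_2\|z\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the identity, take $u=\gamma_I$ and $v=\gamma_J$. Only $K=I\cap J$ contributes to the right side. For this $K$ we have $\gamma_I=(-1)^{k(r-k)}(\iota_K\gamma_I)\gamma_K$, $\gamma_J=\gamma_K\,\iota_K\gamma_J$ and $\gamma_K^2=\theta_k^2$, and the identity follows. The bound is \eqref{eq:wedge} with $B=M_k(u)^{\mathsf T}M_k(v)$.

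(2) For the identity, take $u=\gamma_I$, so that $\iota_u=\iota_{i_r}\cdots\iota_{i_1}$. Each $\iota_i$ satisfies $\iota_i(v\wedge z)=\iota_iv\wedge z+(-1)^sv\wedge\iota_iz$. Hence $\iota_u(v\wedge z)$ is the image under the exterior product of
\[
(A_{i_r}+B_{i_r})\cdots(A_{i_1}+B_{i_1})(v\otimes z),
\]
where $A_i=\iota_i\otimes1$, $B_i=\Pi\otimes\iota_i$, and $\Pi=(-1)^j$ on $\Lambda^j$. The $A_i$ and $B_i$ all anticommute.

For $I=K\sqcup L$, consider the term that uses $A_i$ for $i\in K$ and $B_i$ for $i\in L$. Reordering it so that the $A_i$ act first produces the sign $\ip{\gamma_I}{\gamma_K\wedge\gamma_L}$. The $r-k$ copies of $\Pi$ then act on $\iota_Kv\in\Lambda^{s-k}$. This proves the identity. The $k$th term is zero if $k>s$ or $r-k>t$. Otherwise, apply \eqref{eq:wedge} with $B=M_k(v)^{\mathsf T}M_k(u)M_{r-k}(z)$.
\end{proof}

In particular,
\begin{equation}\label{eq:product}
\|uv\|_2\le C\|u\|_2\|v\|_2 .
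\end{equation}
So each moment is bounded along a normalized sequence of fixed order, and convergence in law implies convergence of all moments.

\subsection{Weighted Wick polynomials}\label{sec:wick}

Let $A$ be a totally ordered set in which each $a$ has an integer weight $w(a)\ge1$. We attach to $a$ a self-adjoint variable $x_a$. The variables of even weight, called \emph{bosons}, are independent standard normal variables. Those of odd weight, called \emph{fermions}, are pairwise anticommuting self-adjoint unitaries. Let $\mathcal A$ be the tensor product of the algebra of polynomials in the bosons with the Clifford algebra of the fermions. We give it the product trace, again written $\tau$.

A \emph{multi-index} is a finitely supported family $m=(m_a)$ of nonnegative integers with $m_a\le1$ whenever $w(a)$ is odd. Its weight is $w(m)=\sum m_aw(a)$. Let $\ell(m)$ be the number of fermions in $m$, and let $H_j$ be the Hermite polynomials, so that $xH_j=H_{j+1}+jH_{j-1}$. The ordered products
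\[
x_m=\theta_{\ell(m)}\prod_a\frac{H_{m_a}(x_a)}{\sqrt{m_a!}}
\]
are self-adjoint and form an orthonormal linear basis of $\mathcal A$.

\begin{definition}
Take $A$ with countably infinitely many elements of each weight. Then $\W_q$ is the closed real span in $L^2$ of the $x_m$ with $w(m)=q$. The subspace $\W_q^0$ is the closed span of those among them that contain no variable of weight one.
\end{definition}

\begin{remark}\label{rem:signs}
If $\psi,\psi'$ are distinct fermions, then $\ii\psi\psi'$ is a uniform sign. Signs built from disjoint pairs commute, and they are independent of each other and of the bosons. Orthonormal real linear combinations of fermions again satisfy the Clifford relations. So, by the normal form of a real antisymmetric Hilbert--Schmidt matrix, every $L^2$ series $\ii\sum_{j<k}a_{jk}\psi_j\psi_k$ with real coefficients equals $\sum_j\lambda_j\eta_j$ for some independent signs $\eta_j$.
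\end{remark}

\section{Limit laws}\label{sec:limits}

Fix a free ultrafilter $\U$ on the positive integers. Let $E^r$ be the space of $L^2$-bounded sequences in $\Lambda^r$, modulo those whose norm tends to zero along $\U$. This ultrapower is a real Hilbert space, with $\ip uv=\lim_\U\ip{u_n}{v_n}$. Let $E$ be the algebraic orthogonal sum of the complexifications of the $E^r$. By \eqref{eq:wedge} and \eqref{eq:product}, the operations $uv$, $u\wedge v$ and $\iota_uv$ are well defined term by term, and are continuous in fixed degrees. Thus $E$ is a $*$-algebra, with trace $\tau(u)=\lim_\U\tau(u_n)$.

\begin{definition}
An element $u\in E^r$, $r\ge1$, is \emph{primitive} if $\lim_\U\|M_k(u_n)\|=0$ for $0<k<r$. We write $P^r$ for the set of these elements.
\end{definition}

\begin{lemma}\label{lem:primitive}
Each $P^r$ is a closed subspace of $E^r$. Exterior products of primitive elements, of total degree $q$, span a dense subspace of $E^q$. For $u\in P^r$, $v\in P^s$ and $z\in E$,
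\begin{align}
uz&=u\wedge z+\theta_r^2\,\iota_uz,\label{eq:field}\\
\iota_u(v\wedge z)&=\ip uv\,z+(-1)^{rs}v\wedge\iota_uz.\label{eq:ccr}
\end{align}
\end{lemma}

\begin{proof}
The norm $\|M_k(u_n)\|$ is the maximum of $\ip{u_n}{y\wedge y'}$ over unit vectors $y\in\Lambda^k$ and $y'\in\Lambda^{r-k}$. Hence $P^r$ is the orthogonal complement of all the products $E^k\wedge E^{r-k}$ with $0<k<r$. This proves the first claim. The second follows by induction on $q$, since the exterior product is continuous.

Apply Lemma~\ref{lem:algebra} to representatives. As $u$ is primitive, the terms with $0<k<r$ vanish in $E$. Part (1) then gives \eqref{eq:field}, and part (2) gives
\[
\iota_u(v\wedge z)=\iota_uv\wedge z+(-1)^{rs}v\wedge\iota_uz .
\]
If $r=s$, then $\iota_uv=\ip uv$. If $r>s$, then $\iota_uv=0$. If $r<s$, then $\|\iota_{u_n}v_n\|_2\le\|M_r(v_n)\|\,\|u_n\|_2$, so again $\iota_uv=0$. This proves \eqref{eq:ccr}.
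\end{proof}

\begin{proposition}\label{prop:hom}
Let $(u_a)_{a\in A}$ be an orthonormal family with $u_a\in P^{w(a)}$. There is a unital, trace-preserving $*$-homomorphism $\pi:\mathcal A\to E$ with $\pi(x_a)=\theta_{w(a)}u_a$. It satisfies
\begin{equation}\label{eq:wick}
\pi(x_m)=\pm\theta_{w(m)}u_m,\qquad u_m=\bigwedge_a\frac{u_a^{\wedge m_a}}{\sqrt{m_a!}},
\end{equation}
with a sign that depends only on $m$ and the weights.
\end{proposition}

\begin{proof}
Put $X_a=\theta_{w(a)}u_a$, which is self-adjoint. Let $r=w(a)$ and $s=w(b)$. By Lemma~\ref{lem:primitive}, $u_au_b=u_a\wedge u_b+\theta_r^2\delta_{ab}$. Therefore
\[
X_aX_b-(-1)^{rs}X_bX_a=(1-(-1)^r)\,\delta_{ab}.
\]
These are the defining relations of $\mathcal A$, so the $*$-homomorphism $\pi$ exists.

Fix $a$, and let $z$ be $1$ or an exterior product of elements $u_b$ with $b\ne a$. By \eqref{eq:ccr}, $\iota_{u_a}z=0$. Put $z_j=\theta_r^{\,j}\,u_a^{\wedge j}\wedge z$. Then $X_az=z_1$ by \eqref{eq:field}. If $r$ is even, \eqref{eq:field} and \eqref{eq:ccr} give $X_az_j=z_{j+1}+jz_{j-1}$ for all $j$, because $\theta_r^4=1$. Hence $H_j(X_a)z=z_j$, for all $j$ when $r$ is even and for $j\le1$ when $r$ is odd.

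Applying this to the factors of $x_m$ from right to left, we get $\pi(x_m)=\zeta u_m$, where $\zeta$ is a power of $\ii$ determined by $m$ and the weights. If $m\neq0$, then $u_m$ has positive degree, so its trace is zero. Thus $\pi$ preserves the trace, and is therefore isometric in $L^2$. Finally, $\zeta u_m$ is nonzero and self-adjoint, which forces $\zeta=\pm\theta_{w(m)}$.
\end{proof}

Proposition~\ref{prop:hom} identifies limits of moments. A polynomial in Gaussian variables need not be determined by its moments, so convergence in law requires a further argument.

\begin{lemma}\label{lem:laws}
Let $X_n=(X_{n,1},\dots,X_{n,d})$ be tuples of bounded self-adjoint operators whose joint moments converge along $\U$ to those of generators $x=(x_1,\dots,x_d)$ of $\mathcal A$. For every self-adjoint noncommutative polynomial $Q$ and every real $t$,
\[
\lim_\U\tau(e^{\ii tQ(X_n)})=\tau(e^{\ii tQ(x)}).
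\]
\end{lemma}

\begin{proof}
Each $x_j$ is normal or a sign. Its law is determined by its moments, and polynomials are dense in $L^p$ of this law for all $p<\infty$. By the first fact,
\begin{equation}\label{eq:norms}
\lim_\U\|\phi(X_{n,j})\|_p=\|\phi(x_j)\|_p
\end{equation}
for every continuous $\phi$ of polynomial growth.

Let $\phi_R(y)=\max(-R,\min(y,R))$, and apply it to tuples coordinate by coordinate. Consider a joint moment of order $p$ of $\phi_R(X_n)$. In its $j$th variable, replace $\phi_R$ by a polynomial that is close to $\phi_R$ in $L^p$ of the law of $x_j$. By H\"older's inequality and \eqref{eq:norms}, the limit of the error is as small as we wish. So the joint moments of $\phi_R(X_n)$ converge along $\U$ to those of $\phi_R(x)$. The operators $Q(\phi_R(X_n))$ are uniformly bounded, so their characteristic functions converge along $\U$ to that of $Q(\phi_R(x))$.

H\"older's inequality and \eqref{eq:norms} also give
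\[
\lim_\U\|Q(X_n)-Q(\phi_R(X_n))\|_2\le C_Q\max_j\|x_j-\phi_R(x_j)\|_{2\deg Q},
\]
with $C_Q$ independent of $R$. The same bound holds for $\|Q(x)-Q(\phi_R(x))\|_2$. Let $R\to\infty$ and use \eqref{eq:duhamel}.
\end{proof}

\begin{proposition}\label{prop:limit}
In the setting of Proposition~\ref{prop:hom}, let $F_n=\theta_qf_n$ be a normalized sequence whose class in $E$ is $\sum_{w(m)=q}b_m\pi(x_m)$, with real $b_m$. Then, along $\U$, $F_n$ converges in law and in moments to $Y=\sum b_mx_m$.
\end{proposition}

\begin{proof}
Let $Y'$ be a finite partial sum of $Y$, and write $Y'=Q(x)$ with $Q$ self-adjoint. Let $X_{n,a}=\theta_{w(a)}u_{a,n}$ represent $\pi(x_a)$. Since $\pi$ preserves the trace, Lemma~\ref{lem:laws} applies to these operators. Moreover,
\[
\lim_\U\|F_n-Q(X_n)\|_2=\|Y-Y'\|_2 .
\]
Letting $Y'\to Y$ and using \eqref{eq:duhamel} gives convergence in law.

By \eqref{eq:product} and \eqref{eq:wick}, every finite real combination $Y'$ of the $x_m$ of weight $q$ satisfies $\|Y'\|_{2k}\le C_{q,k}\|Y'\|_2$. So the series for $Y$ converges in every $L^p$ with $p<\infty$. We have $\tau(\pi(Y')^k)=\tau(Y'^k)$, and the $k$th moment is continuous on $\theta_qE^q$. Letting $Y'\to Y$ gives convergence of moments.
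\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Let $F_n=\theta_qf_n$ be normalized, and let $f\in E^q$ be the class of $(f_n)$. Let $(u_a)$ be the union of orthonormal bases of $P^1,\dots,P^q$. By Lemma~\ref{lem:primitive} and Proposition~\ref{prop:hom}, the $u_m$ of weight $q$ form an orthonormal basis of $E^q$. Hence
\begin{equation}\label{eq:expansion}
\theta_qf=\sum_{w(m)=q}b_m\pi(x_m),\qquad b_m=\pm\ip f{u_m}.
\end{equation}
Only countably many $b_m$ are nonzero, so $Y=\sum b_mx_m$ can be regarded as a unit vector of $\W_q$. By Proposition~\ref{prop:limit}, if $F_n$ has a limit in law, that limit is the law of $Y$.

Suppose that $\Inf(F_n)\to0$. Then $\iota_hf=0$ for all $h\in E^1$. If $m$ contains an index $a$ of weight one, then $u_m=\pm u_a\wedge u_{m'}$ for some $m'$, and so $b_m=\pm\ip{\iota_{u_a}f}{u_{m'}}=0$. Thus $Y\in\W_q^0$.

For the converse, choose pairwise disjoint sets $I(a,j)$ of size $w(a)$, for $a\in A$ and $j\ge1$, and put
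\[
u_{a,n}=n^{-1/2}\sum_{j=1}^n\gamma_{I(a,j)} .
\]
For $0<k<w(a)$, the matrix $M_k(u_{a,n})$ has at most one nonzero entry in each row and column, so its norm is $n^{-1/2}$. These sequences are therefore orthonormal and primitive for every $\U$.

Let $Y=\sum b_mx_m$ be a unit vector of $\W_q$ with finitely many terms. Put $f_n=\sum\pm b_mu_{m,n}$, with the signs and exterior products of \eqref{eq:wick}. By Proposition~\ref{prop:limit}, $\theta_qf_n$ converges to $Y$ in law and in moments along every $\U$, hence as $n\to\infty$. In particular $\|f_n\|_2\to1$, so we may normalize.

Suppose in addition that $Y\in\W_q^0$. Then $\|\iota_hu_{a,n}\|_2\le n^{-1/2}$ for every unit $h\in\Lambda^1$ and every $a$ that occurs. The Leibniz rule for $\iota_h$ and \eqref{eq:wedge} give $\Inf(\theta_qf_n)=O(1/n)$.

For an infinite series $Y$, apply this construction to the normalized partial sums and take a diagonal sequence. Convergence of moments was noted after \eqref{eq:product}.
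\end{proof}

\begin{corollary}\label{cor:contractions}
Let $q$ be even, and let $F_n=\theta_qf_n$ be normalized with $c_r(f_n)\to0$ for $0<r<q$. Then $F_n$ converges in law to $N(0,1)$.
\end{corollary}

\begin{proof}
By \eqref{eq:cop}, the class of $(f_n)$ is primitive for every $\U$. Apply Proposition~\ref{prop:limit} to the family consisting of this one element.
\end{proof}

\section{Central limit theorems}\label{sec:clt}

We first express the fourth moment through contractions, by expanding $F^2$ into orthogonal terms. This is the method of \cite{NP} and \cite[Theorem 1.6]{KNPS}. In those settings every term is nonnegative, whereas here the signs alternate.

\begin{proposition}\label{prop:fourth}
Let $q$ be even and let $F=\theta_qf$ be normalized. Put $V(f)=\sum_{k=1}^{q-1}\|f\circ_kf\|_2^2$. Then
\begin{equation}\label{eq:fourth}
\kappa_4(F)=\tau(F^4)-3=V(f)+\sum_{r=1}^{q-1}(-1)^rc_r(f).
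\end{equation}
\end{proposition}

\begin{proof}
The terms in Lemma~\ref{lem:algebra}(1) have different degrees, so
\[
\tau(F^4)=\|F^2\|_2^2=\|f\wedge f\|_2^2+V(f)+1 .
\]
Write $M_r=M_r(f)$. By Lemma~\ref{lem:algebra}(2),
\[
\|f\wedge f\|_2^2=\ip{\iota_f(f\wedge f)}f=\sum_{r=0}^q(-1)^{r}\sum_{K,K',L,L'}(M_r)_{K,L}(M_r)_{K,L'}(M_{q-r})_{L,K'}(M_{q-r})_{L',K'} .
\]
Since $M_{q-r}=\pm M_r^{\mathsf T}$, the inner sum is $c_r(f)$. Finally, $c_0(f)=c_q(f)=1$.
\end{proof}

In order six we need an inequality on Wiener space. Positivity of the sixth cumulant on Wiener chaos was conjectured by Azmoodeh, Malicet, Mijoule and Poly \cite{AMMP}. We use only the third chaos, in the following quantitative form, which is proved in the Appendix.

\begin{proposition}\label{prop:six}
Let $G$ be a polynomial in independent standard normal variables $Z_1,\dots,Z_N$ that lies in the third Wiener chaos. Then
\[
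\kappa_6(G)\ge30\sum_{j=1}^N\bigl(\E[(\partial_jG)^2]\bigr)^3 .
\]
\end{proposition}

\begin{lemma}\label{lem:W6}
Every $Y\in\W_6^0$ satisfies $\kappa_6(Y)\ge0$. If equality holds, then $Y$ lies in the closed span of the bosons of weight six.
\end{lemma}

\begin{proof}
The partitions of $6$ without a part equal to $1$ are $6$, $4+2$, $2+2+2$ and $3+3$. Write $Y=B+R$, where $R$ collects the terms of the last type. By Remark~\ref{rem:signs}, $R=\sum\lambda_j\eta_j$, with signs that commute with $B$ and are independent of it. Hence
\[
\kappa_6(Y)=\kappa_6(B)+16\sum_j\lambda_j^6 .
\]
Write $B=\sum b_mx_m$, and for $w(a)=2$ put $D_a=\sum_mm_ab_m^2$. We claim that
\begin{equation}\label{eq:B}
\kappa_6(B)\ge30\sum_{w(a)=2}D_a^3 .
\end{equation}

The series for $B$ converges in $L^6$, so it is enough to prove \eqref{eq:B} for finite sums. In that case $D_a=\E[(\partial B/\partial x_a)^2]$. Replace each boson of weight four by $n^{-1/2}\sum_{l\le n}Z_lZ_l'$, and each boson of weight six by $n^{-1/2}\sum_{l\le n}Z_lZ_l'Z_l''$, using new independent normal variables each time. The result $B_n$ lies in the third Wiener chaos. It converges to $B$ in law by the central limit theorem, and in moments by hypercontractivity. The substituted variables are centered, orthonormal and independent of the bosons of weight two, so $\E[(\partial B_n/\partial x_a)^2]=D_a$. Proposition~\ref{prop:six} now gives \eqref{eq:B}.

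Thus $\kappa_6(Y)\ge0$. Equality forces all $\lambda_j$ and all $D_a$ to vanish, which leaves only the terms of type $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By \eqref{eq:cop} and \eqref{eq:inf},
\begin{equation}\label{eq:c1}
c_1(f_n)=c_{q-1}(f_n)\le q\Inf(F_n).
\end{equation}
Corollary~\ref{cor:contractions} therefore settles the case $q=2$. It also shows that (3) implies (1). Convergence in law implies convergence of moments, so (1) implies (2). It remains to deduce (3) from (2).

For $q=4$, Proposition~\ref{prop:fourth} gives $c_2(f_n)\le\kappa_4(F_n)+2c_1(f_n)$, which tends to $0$.

For $q=6$, fix $\U$ and let $Y\in\W_6^0$ be given by \eqref{eq:expansion}. By Proposition~\ref{prop:limit}, $\kappa_6(Y)=0$. By Lemma~\ref{lem:W6}, only the $u_a$ of weight six occur in \eqref{eq:expansion}, so $f\in P^6$. By \eqref{eq:cop}, $\lim_\U c_r(f_n)=0$ for $0<r<6$. This holds for every $\U$, which proves (3).
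\end{proof}

The negative results come from a construction with commuting variables. Let $\mathcal S$ be the class of finite sums of independent real multiples of variables of three types:
\begin{enumerate}
\item[(a)] a uniform sign $\eta$;
\item[(b)] a product $ZZ'$ of independent standard normal variables;
\item[(c)] a sum $\sum_{j=1}^k\eta_jG_j$, where the $\eta_j$ are independent uniform signs and $(G_j)$ is a centered Gaussian vector independent of them.
\end{enumerate}
All members of $\mathcal S$ are symmetric.

\begin{lemma}\label{lem:signs}
For each $k\ge2$, the cumulant $\kappa_{2k}$ takes both a positive and a negative value on $\mathcal S$.
\end{lemma}

\begin{proof}
Since $\log\E e^{tZZ'}=-\frac12\log(1-t^2)$, we have $\kappa_{2k}(ZZ')>0$. The product formula $\cosh t=\prod_{j\ge0}\bigl(1+4t^2/((2j+1)^2\pi^2)\bigr)$ shows that $\kappa_{2k}(\eta)$ is nonzero with sign $(-1)^{k-1}$. This settles the case of even $k$.

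Let $k\ge3$ be odd, and take indices modulo $k$. Choose $(G_j)$ with variances $1$, with $\E G_jG_{j+1}=-\frac12$, and with all other covariances zero. This matrix is diagonally dominant, so it is a covariance matrix. Given the signs, $Y=\sum\eta_jG_j$ is centered normal with variance $k-T$, where $T=\sum\eta_j\eta_{j+1}$. Expanding $\prod_j(\cosh s+\eta_j\eta_{j+1}\sinh s)$ gives $\E e^{sT}=\cosh^ks+\sinh^ks$. With $s=t^2/2$, we obtain
\[
\log\E e^{tY}=ks+k\log\cosh s+\log(1-\tanh^ks).
\]
As $k\ge3$ is odd, the coefficient of $s^k$ is $-1$. Thus $\kappa_{2k}(Y)<0$.
\end{proof}

\begin{proposition}\label{prop:matching}
For every $M\ge2$, some $Y\in\mathcal S$ has the first $2M$ moments of $N(0,1)$ and is not normal.
\end{proposition}

\begin{proof}
Put $\mathbf k(Y)=(\kappa_4(Y),\kappa_6(Y),\dots,\kappa_{2M}(Y))\in\R^{M-1}$. We first show that the convex cone generated by $\mathbf k(\mathcal S)$ is all of $\R^{M-1}$. If not, it lies in a closed half-space, so there are numbers $\beta_k$, not all zero, with $\sum_k\beta_k\kappa_{2k}(Y)\ge0$ on $\mathcal S$. Let $k$ be the largest index with $\beta_k\ne0$. Replacing $Y$ by $\lambda Y$ and letting $\lambda\to\infty$ gives $\beta_k\kappa_{2k}(Y)\ge0$ on $\mathcal S$. This contradicts Lemma~\ref{lem:signs}.

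Next consider $R_\lambda=\sum_{j=1}^{M-1}\lambda_j\eta_j$ with all $\lambda_j>0$. The Jacobian matrix of $\lambda\mapsto\mathbf k(R_\lambda)$ has entries $2k\,\kappa_{2k}(\eta)\lambda_j^{2k-1}$. By the Vandermonde determinant, it is invertible when the $\lambda_j$ are distinct. So the image of this map contains an open ball, with center $y$ say.

Write $-y=\sum_it_i\mathbf k(Y_i)$, a finite sum with $t_i\ge0$ and $Y_i\in\mathcal S$. For a large integer $L$, the point $-L^{-1}\sum_i\lfloor Lt_i\rfloor\mathbf k(Y_i)$ lies in the ball, so it equals $\mathbf k(R_\lambda)$ for some $\lambda$. Let $Y$ be the sum of $L$ copies of $R_\lambda$ and $\lfloor Lt_i\rfloor$ copies of each $Y_i$, all independent. Then $\mathbf k(Y)=0$, and the odd cumulants vanish by symmetry. The characteristic function of $Y$ has the factor $\cos(\lambda_1t)$. It therefore has a real zero, and $Y$ is not normal. It remains to rescale $Y$ to variance one.
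\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Theorem~\ref{thm:limits}, it is enough to find suitable unit vectors in $\W_q^0$ or $\W_q$.

(1) For $q=4$, take the product of two distinct bosons of weight two. It is symmetric and has fourth moment $9$. For $q=6$, take $Y=\alpha gh+\beta\,\ii\psi\psi'$, where $g,h,\psi,\psi'$ are distinct and have weights $2,4,3,3$. Then $Y$ is symmetric and $\kappa_4(Y)=6\alpha^4-2\beta^4$. Choose $\alpha^2+\beta^2=1$ and $\beta^4=3\alpha^4$. The first five moments are then those of $N(0,1)$, while $\kappa_6(Y)>0$ by Lemma~\ref{lem:W6}.

(2) and (3). Let $s=3$ in case (2) and $s=1$ in case (3), so that $q\ge2s+2$. Using Remark~\ref{rem:signs}, we realize each type of variable in weight $q$:
\begin{enumerate}
\item[(a)] take $\eta=\ii\psi\psi'$, with fermions of weights $s$ and $q-s$;
\item[(b)] take bosons of weights $2$ and $q-2$;
\item[(c)] take $\eta_j=\ii\psi_j\psi_j'$, with fermions of weight $s$, and let the $G_j$ be linear combinations of bosons of weight $q-2s$.
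\end{enumerate}
Use disjoint sets of generators for independent summands. Then every law in $\mathcal S$ is the law of an element of $\W_q$, and of $\W_q^0$ when $s=3$. Now apply Proposition~\ref{prop:matching}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
The even orders are covered by Theorems~\ref{thm:positive} and~\ref{thm:negative}. Let $q$ be odd. Normalized sequences are tight, so by Theorem~\ref{thm:limits} we must decide whether every unit vector $Y\in\W_q^0$ with $\tau(Y^4)=3$ is normal.

If $q=3$, then $Y$ is a linear combination of fermions. So $Y^2=1$, and the hypothesis is never met.

If $q=5$, the available partitions are $5$ and $3+2$. By the singular value decomposition, $Y=\alpha\psi_0+\sum_{j\ge1}\lambda_jg_j\psi_j$, with independent standard normal $g_j$, Clifford generators $\psi_j$, and $\alpha^2+\sum\lambda_j^2=1$. Then $Y^2=\alpha^2+\sum\lambda_j^2g_j^2$, so $\tau(Y^4)=1+2\sum\lambda_j^4$. This equals $3$ only if $Y=\pm g_j\psi_j$ for a single $j$, and that variable is normal.

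If $q\ge7$, take $Y=2^{-1/2}(\psi+gh\psi')$, where $\psi,\psi',g,h$ are distinct and have weights $q,3,2,q-5$. Then $Y^2=(1+g^2h^2)/2$, so $\tau(Y^2)=1$ and $\tau(Y^4)=3$. Since $Y^2\ge\frac12$, the law of $Y$ is not normal.
\end{proof}

\begin{remark}
For $q=2$, four moments suffice with no hypothesis on influences. Indeed, an element of $\W_2$ has the form $\sigma Z+\sum\lambda_j\eta_j$, and its fourth cumulant is $-2\sum\lambda_j^4$. So the range of $q$ in Theorem~\ref{thm:negative}(3) is exact.

For even $q\ge8$, vanishing contractions are not necessary for a normal limit, even when the influences vanish. The element $\ii g\psi\psi'$ with weights $q-6,3,3$ is normal, but the kernels that realize it are not primitive.
\end{remark}

\section{Quantitative bounds in the Wasserstein distance}\label{sec:quant}

We use Stein's method of exchangeable pairs, in the following form.

\begin{theorem}[Stein; see {\cite[Theorem 3.7]{Ross}}]\label{thm:stein}
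Let $(W,W')$ be an exchangeable pair of real random variables with $\E W^2=1$ and $\E[W'|W]=(1-\lambda)W$, where $0<\lambda\le1$. Put $\Delta=W'-W$. Then
\[
d_W(W,Z)\le\frac{\sqrt{\operatorname{Var}\E[\Delta^2|W]}}{\sqrt{2\pi}\,\lambda}+\frac{\E|\Delta|^3}{3\lambda}.
\]
\end{theorem}

Changing the sign of one generator turns $F$ into an operator that need not commute with $F$. The trace nevertheless couples their two laws, and this gives a classical pair. We then estimate $\E\Delta^4$ in the way D\"obler and Peccati \cite{DP} do for degenerate $U$-statistics.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Write $V=V(f)$, $\kappa=\kappa_4(F)$ and $c=c_{\rm odd}(f)$. By \eqref{eq:fourth},
\begin{equation}\label{eq:V}
0\le V\le\kappa+c .
\end{equation}
Choose $N\ge2q$ so that $F$ involves only $\gamma_1,\dots,\gamma_N$, and put $\lambda=2q/N$. Let $\alpha_i$ be the trace-preserving automorphism that changes the sign of $\gamma_i$ and fixes the other generators. Then $\alpha_iF=F-2F_i$, where $F_i=\theta_q\sum_{I\ni i}f_I\gamma_I$. Note that $\sum_iF_i=qF$.

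Define the law of $(W,W')$ by
\[
\E[\phi(W)\chi(W')]=\frac1N\sum_{i=1}^N\tau\bigl(\phi(F)\chi(\alpha_iF)\bigr).
\]
The trace of a product of two projections is nonnegative, so this is a probability measure on the square of the finite spectrum of $F$. It is symmetric, because $\alpha_i$ is an involution and $\tau$ is a trace. The variable $W$ has the law of $F$. Taking $\chi(y)=y$ gives $\E[W'|W]=(1-\lambda)W$.

Put $\Gamma=q^{-1}\sum_iF_i^2$. Since $\phi(F)$ commutes with $F$, the trace property gives
\begin{equation}\label{eq:gamma}
\E[\phi(W)\Delta^2]=\frac1N\sum_i\tau\bigl(\phi(F)(\alpha_iF-F)^2\bigr)=2\lambda\,\tau(\phi(F)\Gamma).
\end{equation}
Let $Q_k=\theta_q^2f\circ_kf$. These operators are self-adjoint and mutually orthogonal, with $F^2=\sum_kQ_k$ and $Q_q=1$. In $\sum_iF_i^2$, the product $\gamma_I\gamma_J$ is counted $|I\cap J|$ times. Hence $\Gamma=\sum_k(k/q)Q_k$, and
\begin{equation}\label{eq:gammabounds}
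\|\Gamma-1\|_2^2\le V,\qquad\tau(F^2\Gamma)\le1+V .
\end{equation}
By \eqref{eq:gamma}, $\E[\Delta^2|W]$ corresponds to the orthogonal projection of $2\lambda\Gamma$ onto the functions of $F$. Its mean is therefore $2\lambda$, and its variance is at most $4\lambda^2V$.

Next, exchangeability gives
\[
\E\Delta^4=2\E W^4-8\E W^3W'+6\E W^2W'^2 .
\]
Here $\E W^3W'=(1-\lambda)\E W^4$, and consequently $\E W^2W'^2=\E W^2\Delta^2+(1-2\lambda)\E W^4$. With \eqref{eq:gamma} and \eqref{eq:gammabounds}, this yields
\[
\E\Delta^4=4\lambda\bigl(3\tau(F^2\Gamma)-\tau(F^4)\bigr)\le4\lambda(3V-\kappa).
\]
By the Cauchy--Schwarz inequality, $\E|\Delta|^3\le\lambda\sqrt{8(3V-\kappa)}$. Theorem~\ref{thm:stein} now gives
\[
d_W(F,Z)\le\sqrt{2/\pi}\,\sqrt V+\tfrac{\sqrt8}3\sqrt{3V-\kappa}.
\]
By \eqref{eq:V}, both $V$ and $3V-\kappa$ are at most $2\kappa+3c$. Both coefficients are less than $1$, so the first bound follows. For $q=4$, \eqref{eq:c1} gives $c=2c_1(f)\le8\Inf(F)$, and $2\sqrt{24}<10$.
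\end{proof}

\begin{remark}
The exponent $\frac12$ cannot be improved. If $f$ is the normalized sum of $n$ monomials with disjoint supports, then $\kappa_4(F)=-2/n$ and $c_{\rm odd}(f)=2^{q-1}/n$. The law of $F$ lives on a lattice of mesh $2/\sqrt n$, so its distance from $N(0,1)$ is at least a constant times $n^{-1/2}$.
\end{remark}

\begin{remark}
The bound remains useful when the order grows. Let the $f_I$, for $I\subset\{1,\dots,N\}$, be independent uniform signs divided by $\binom Nq^{1/2}$. Only quadruples of sets that coincide in pairs contribute to $\E\tau(F^4)$, so $\E\kappa_4(F)\le0$. In the sum over $K,K',L,L'$ that defines $c_r(f)$, only the terms with $K=K'$ or $L=L'$ have nonzero mean. Hence
\[
\E c_r(f)\le\binom qr^2\left[\binom Nr^{-1}+\binom N{q-r}^{-1}\right].
\]
Since $\binom qr^2/\binom Nr\le(q^2/N)^r/r!$, we obtain $\E\,d_W(F,Z)\le2\sqrt{6\sinh(q^2/N)}$. This tends to zero throughout the range $q=o(\sqrt N)$, which is the normal regime of the Sachdev--Ye--Kitaev model \cite{FTW}.
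\end{remark}

\section*{Appendix: Proof of Proposition~\ref{prop:six}}

Write $G=\sum_{i,j,k}t_{ijk}\,{:}Z_iZ_jZ_k{:}$, where $t$ is a real symmetric tensor and the colons denote the Wick product. The diagram formula for cumulants \cite[Chapter 7]{PT} reads as follows. Take six vertices, each with three half-edges and a copy of $t$. Then $\kappa_6(G)$ is the sum, over all pairings of the half-edges that give a connected multigraph without loops, of the number obtained by contracting the six tensors along the edges.

A multigraph with $a$ automorphisms, counting permutations of parallel edges, arises from $6!\,6^6/a$ pairings. To \emph{insert a digon} in an edge means to replace the edge by a path of length three whose middle edge is doubled. The multigraphs that occur are these.

\begin{center}
\begin{tabular}{lcc}
multigraph & $a$ & value\\ \hline
$K_{3,3}$ & $72$ & $v_1$\\
the triangular prism & $12$ & $v_2$\\
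$K_4$, with a digon inserted in one edge & $8$ & $v_3$\\
a triple edge, with digons inserted in two of its edges & $16$ & $v_4$\\
two loops joined by an edge, with a digon inserted in each loop & $32$ & $v_5$\\
a hexagon with alternate edges doubled & $48$ & $v_6$
\end{tabular}
\end{center}

A count shows that the list is complete. The six multigraphs are pairwise nonisomorphic and account for $6!\,6^6\cdot\frac{97}{288}=11314080$ pairings. The total number of admissible pairings is $\kappa_6(H_3(Z))$. The second, fourth and sixth moments of $H_3(Z)$ are $6$, $3348$ and $11608920$, so this cumulant is also $11314080$. Therefore
\[
\frac{\kappa_6(G)}{6!\,6^6}=\frac{v_1}{72}+\frac{v_2}{12}+\frac{v_3}{8}+\frac{v_4}{16}+\frac{v_5}{32}+\frac{v_6}{48}.
\]

With summation over repeated indices, define
\[
S_{ij}=t_{iab}t_{jab},\qquad U_{ijk}=S_{il}t_{ljk},\qquad T_{ijk}=t_{iab}t_{jbc}t_{kca},\qquad P_{abcde}=t_{abx}t_{xey}t_{ycd}.
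\]
The matrix $S$ is positive semidefinite, and the tensor $T$ is symmetric. Writing $|\cdot|$ for the Euclidean norm, we read off from the graphs that
\begin{gather*}
v_1=P_{abcde}P_{acbde},\qquad v_2=|T|^2,\qquad v_3=\ip TU,\\
v_4=|P|^2=U_{ijk}U_{jik},\qquad v_5=\sum_i(t_{ijk}S_{jk})^2,\qquad v_6=|U|^2=\tr S^3 .
\end{gather*}
In particular $v_5\ge0$, and $|v_1|\le v_4$ by the Cauchy--Schwarz inequality.

Let $\widetilde U$ be the symmetrization of $U$. Then $v_3=\ip T{\widetilde U}$ and $|\widetilde U|^2=(v_6+2v_4)/3$. Completing the square gives
\[
\frac{v_2}{12}+\frac{v_3}8=\frac1{12}\Bigl|T+\frac34\widetilde U\Bigr|^2-\frac3{64}|\widetilde U|^2\ge-\frac{v_6+2v_4}{64}.
\]
It follows that
\[
\frac{\kappa_6(G)}{6!\,6^6}\ge\Bigl(\frac1{48}-\frac1{64}\Bigr)v_6+\Bigl(\frac1{16}-\frac1{32}-\frac1{72}\Bigr)v_4\ge\frac{\tr S^3}{192}.
\]
Finally, $\tr S^3\ge\sum_j(S_{jj})^3$ by Jensen's inequality, and $\E[(\partial_jG)^2]=18S_{jj}$ for each $j$. Since $6!\,6^6/(192\cdot18^3)=30$, the proposition follows. \qed

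\end{document}
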